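\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\P}{\operatorname{\mathbf{P}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}

\title{Patience Replaces Money:\\ Linking Decisions under Persistent Private Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal makes a decision every period for several agents whose private values follow independent Markov chains. We show that, as the agents become patient, she can reach in exact equilibrium without transfers every outcome that she can reach with unrestricted transfers. The proof uses a new kind of quota, whose statistical test is chosen jointly with the equilibrium. For social choice functions that reveal past types, we characterize implementability by a dynamic form of cyclical monotonicity, and we attain the optimal order of decision error. Unlike cyclical monotonicity, the condition is undecidable, even with one agent. As a consequence, for some implementable social choice functions, every quota on report strings of a fixed length can be profitably evaded.
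\end{abstract}

\section{Introduction}

Many organizations make recurring decisions for people whom they cannot charge. An observatory assigns telescope nights to research teams. A food bank routes donations to local pantries. A firm divides computing capacity among its units. Each recipient would like to claim that his need is urgent. The usual remedy is to link the decisions, so that a claim made today weakens the recipient's position on other days.

How much can linking accomplish? When the decision problems are independent and all information is available at the outset, the answer is known. Building on \citet{JS} and \citet{MMY}, \citet{BK} prove that quotas asymptotically implement exactly the social choice functions that transfers implement, namely the cyclically monotone ones.

In the examples above, however, needs are learned day by day, and they persist. Persistence gives the principal more to check, since today's report predicts tomorrow's. It also gives the agents more to exploit. An agent who has lied holds a private forecast of his own needs, and past decisions help him forecast the needs of others. In their dynamic extension, \citet[Theorem 7]{BK} treat one agent, serially independent types, and strictly cyclically monotone social choice functions. They point to the difficulty of constructing exact equilibria with several agents. Other work allows several agents and persistence, but it either characterizes the agents' payoffs or gives sufficient conditions for implementation.

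We answer the general question for independent private values. Our main result, Theorem~\ref{thm:main}, says that \emph{in the patient limit, the set of equilibrium outcomes is the same with and without transfers}. An outcome is a joint distribution of types and decisions, so the result applies to any objective that the principal has over these, whether or not it is efficient for the agents. There may be any number of agents, their types may follow any irreducible aperiodic Markov chains, and the equilibria are exact. On preferences we assume only that different types differ by more than a constant.

The proof introduces \emph{adaptive quota mechanisms}. Every period, the principal secretly picks a set of reports to watch. An agent who hits the watched sets too often is ignored for a while. The principal commits to the rule for picking these sets, but we select the rule by a fixed-point argument, so that it watches the reports that the agent overuses in equilibrium. An honest agent rarely fails this test, however it is aimed. An agent who follows his equilibrium strategy is forced to resemble an honest one, conditional on the entire past.

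We then ask which social choice functions are implementable. Theorem~\ref{thm:char} gives the answer when transitions have full support and decisions reveal what is relevant about past types. This case includes every problem with one agent or with serially independent types. The condition, which we call dynamic monotonicity, replaces the linear potential of \citet{Rochet} by a sublinear one. Whenever it holds, an explicit token mechanism makes truth-telling an exact equilibrium. With discount factor $\beta$, its decision error is of order $\sqrt{1-\beta}$, and this order cannot be improved in general.

Cyclical monotonicity is a finite list of inequalities, and one might hope for a similar list here. Theorem~\ref{thm:undecidable} shows that no such list can be computed. \emph{No algorithm decides whether a social choice function is asymptotically implementable, with or without transfers, even for one agent with finitely many types.} It follows that counting single reports, pairs of reports, or strings of any other fixed length does not always expose the profitable lies (Corollary~\ref{cor:strings}).

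Section~\ref{sec:model} presents the model, and Section~\ref{sec:example} gives an example. Sections~\ref{sec:main}--\ref{sec:limits} state the three theorems, and Section~\ref{sec:conclusion} concludes. Proofs are in Appendix~\ref{sec:proofs}.

\subsection{Related literature}

The closest papers study linking with Markov types. \citet{ET} test the transition frequencies of reports and replace rejected reports by simulated ones, a device that we borrow. They approximate efficient payoffs, and mixtures of these with the payoffs from constant decisions, in every equilibrium. \citet{RT} implement, in every communication equilibrium, social choice functions that satisfy a strict efficiency condition relative to undetectable deviations. \citet{HTV} characterize the limit payoffs of truthful equilibria in a much broader class of games, by a reduction to static games with transfers, and they obtain a folk theorem under independent private values. \citet{CLRT} and \citet{Csoka} obtain approximate efficiency without transfers through utility guarantees. Our conclusion concerns only some equilibrium, but it covers all outcomes, and it compares them with those of arbitrary history-dependent mechanisms with transfers.

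With serially independent types, \citet{FLM} show how continuation play can stand in for payments. \citet{GBI} convert monetary mechanisms into approximately incentive-compatible token mechanisms. For efficient repeated allocation, \citet{BGS} and \citet{BJ} find rates of convergence in exact equilibrium. In particular, \citet{BJ} identify the rate $\sqrt{1-\beta}$ for discrete values. Theorem~\ref{thm:char} attains this rate with persistence and for inefficient targets. Its mechanism combines vectors of promised utilities \citep{FP}, payments in martingale form \citep{AS}, and bounded token accounts \citep[as in][]{OS}.

With one informed player, \citet{RSV} characterize the limit payoffs of dynamic cheap talk for a class of chains in which only the invariant distribution matters; see also \citet{MS} and \citet{Jain}. \citet{HMV} ask which patterns in an agent's reports a designer should check. They show that transition counts are not always enough, and they give conditions under which they are. Corollary~\ref{cor:strings} concerns strings of every length. The connection between transfers and undetectable deviations is due to \citet{Rahman}. With one agent, these deviations are essentially causal transport plans in the sense of \citet{Lassalle}. For continuous one-dimensional types, \citet{PST} characterize dynamic implementability with transfers by envelope methods.

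The undecidability proof uses the arithmetic coding of machines of \citet{Conway} and, in the tradition of \citet{SS}, simulation by piecewise linear networks. A related result is that of \citet{Kiefer}, who shows that it is undecidable whether the distance between two hidden Markov models strictly exceeds a threshold. Our problem leads to a weak inequality, which requires a different construction. Testing a forecast by betting against it is a theme of \citet{SV}.

\section{Model}\label{sec:model}

\subsection{Setting}

A principal (she) faces agents $i=1,\dots,n$ (he) in periods $t=0,1,\dots$. In each period she makes a public decision $a^t$ from a finite set $X$. Agent $i$ privately learns his type $\theta_i^t$, which lies in a finite set $\Theta_i$ with at least two elements. His types form an irreducible aperiodic Markov chain with transition matrix $P_i$, started from its invariant distribution $\pi_i$. The chains are independent across agents and unaffected by decisions. Let $\Theta=\prod_i\Theta_i$.

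Agent $i$'s payoff is $(1-\beta)\sum_t\beta^tu_i(a^t,\theta_i^t)$. We extend $u_i$ linearly to lotteries. Throughout, \emph{different types have different preferences}: if $\theta_i\neq\theta_i'$, then $u_i(\cdot,\theta_i)-u_i(\cdot,\theta_i')$ is not constant on $X$. Types that differ only in intensity are allowed. We write $\|\cdot\|$ for total variation distance, $\|\cdot\|_1$ for the $\ell^1$ norm, and $\delta_r$ for the point mass at $r$.

\subsection{Mechanisms and outcomes}

In each period of a \emph{mechanism}, every agent learns his type and then privately sends a message from a finite set. The principal draws the decision, together with a private signal for each agent from a finite set. She may condition on the current messages and on all earlier messages, signals, and decisions. A \emph{mechanism with transfers} also specifies payments as functions of these data. Payments enter utility additively, and in equilibrium their expected discounted absolute sum must be finite. They may be hidden from the agents or disclosed through the signals. There are no budget or participation constraints.

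Equilibrium means Bayes--Nash equilibrium. The equilibria that we construct are perfect Bayesian, so the results hold for that concept too. The \emph{outcome} of a strategy profile is the distribution $\mu\in\Delta(\Theta\times X)$ given by
\[
\mu(\theta,a)=(1-\beta)\sum_{t\ge0}\beta^t\,\P(\theta^t=\theta,\ a^t=a).
\]
Let $\NN_\beta$ be the set of equilibrium outcomes of mechanisms without transfers, and let $\TT_\beta$ be the corresponding set with transfers.

A \emph{social choice function} is a map $x\colon\Theta\to X$.\footnote{Finitely many lotteries can be included in $X$, with the understanding that the agents see which lottery is chosen.} The \emph{decision error} of an outcome is the probability that it assigns to $\{a\ne x(\theta)\}$. We call $x$ \emph{asymptotically implementable} without transfers if there are outcomes in $\NN_\beta$ whose error tends to $0$ as $\beta\to1$. With transfers, the definition uses $\TT_\beta$.

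\subsection{Undetectable strategies}

A \emph{direct rule} $g$ asks for reports $r_i^t\in\Theta_i$, sends no signals, and draws $a^t$ as a function of the reports so far and the past decisions. The \emph{benchmark} for agent $i$'s report is $\pi_i$ in the first period and $P_i(r_i^{t-1},\cdot)$ afterwards. A reporting strategy is \emph{undetectable} if, for every sequence of decisions that is fed to it, each report has the benchmark distribution conditional on the earlier reports.

A direct rule is \emph{$\beta$-admissible} if no agent gains from an undetectable strategy when the others are truthful and the discount factor is $\beta$. Let $\MM_\beta$ be the set of truthful outcomes of $\beta$-admissible rules. An undetectable strategy does not change expected payments, so payments cannot deter it. Hence, as we verify in Appendix~\ref{sec:prelim},
\begin{equation}\label{eq:inclusions}
\NN_\beta\subseteq\TT_\beta\subseteq\MM_\beta .
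\end{equation}

\section{A simple example with persistence}\label{sec:example}

There is one agent, and $\Theta=X=\{A,B,C\}$. The principal wants the decision to match the type. The agent gets $0$ from a match. He gets $1$ if type $A$ receives decision $B$ or type $B$ receives decision $A$. He gets $-4$ from any mismatch involving $C$. Types $A$ and $B$ both gain from trading places, so the target is not cyclically monotone. With serially independent types, it could not be implemented.

Suppose instead that the next type is $C$ with probability $1/2$ after $A$, and with probability $1/4$ after $B$ or $C$. The remaining probability is split evenly between $A$ and $B$. An ordinary quota still fails. Types $A$ and $B$ are equally frequent, so the agent can swap them and meet the quota.

But the swap changes what the principal expects to hear next. A type $B$ who reports $A$ gains $1$. To keep his reports plausible, he must then report $C$ with probability $1/2$, although it is true with probability $1/4$. The false reports cost him $4\cdot\frac14=1$. A type $A$ who reports $B$ must conceal $C$ with probability $1/4$, at the same cost. So neither lie pays. More elaborate strategies combine several lies whose consequences partly cancel. We confirm in Section~\ref{sec:char} that these do not pay either, and that the target is implementable without transfers.

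\section{Implementation with and without transfers}\label{sec:main}

\subsection{Equivalence in the patient limit}

\begin{thm}[Patience replaces money]\label{thm:main}
As $\beta\to1$, the sets $\NN_\beta$, $\TT_\beta$, and $\MM_\beta$ converge in Hausdorff distance to the same compact convex set.

More precisely, there is a constant $C$, depending only on the environment, with the following property. For each $\alpha\in[1/2,1)$ there is $\bar\beta<1$ such that, for all $\beta\ge\bar\beta$, every outcome in $\MM_\alpha$ is within
\[
C(1-\alpha)\log\frac1{1-\alpha}
\]
of an outcome in $\NN_\beta$.
\end{thm}

Suppose that the principal maximizes the discounted expectation of some function of types and decisions. By Theorem~\ref{thm:main}, her optimal value converges as $\beta\to1$, and her gain from being allowed to use transfers converges to zero. In particular, a social choice function is asymptotically implementable without transfers if and only if it is asymptotically implementable with them.

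\subsection{Adaptive quota mechanisms}\label{sec:adaptive}

Fix an $\alpha$-admissible rule $g$. Put $L=1/(1-\alpha)$ and $\zeta=L^{-3}$. Let $G$ be the least positive integer such that
\begin{equation}\label{eq:mixing}
|P_i^G(\theta_i,\theta_i')-\pi_i(\theta_i')|\le\zeta\,\pi_i(\theta_i')\qquad\text{for all }i,\theta_i,\theta_i'.
\end{equation}
The chains mix geometrically, so $G=O(\log L)$. We also use a lottery $y\colon\Theta\to\Delta(X)$ that tilts the uniform distribution toward the reported preferences. It is defined in Lemma~\ref{lem:y}.

Time is divided into \emph{rounds}. A round starts with $G$ \emph{rest periods}, in which a fixed decision is made and nothing is reported. It continues with a random number of \emph{working periods}. Benchmarks restart in each round: agent $i$'s benchmark $p_i$ is $\pi_i$ in the first working period, and afterwards it is the row of $P_i$ at his last report. Each agent has a score $S_i$, initially $0$. He is \emph{suspended} while $S_i>\zeta^{-2}$. A working period runs as follows.
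\begin{enumerate}
\item Agent $i$ sends a message in the support of $p_i$. The message becomes his report $r_i$ unless it is overridden, in which case $r_i$ is drawn from $p_i$. An override occurs with probability $1$ if he is suspended and with probability $\zeta$ otherwise.
\item Independently, the principal draws a \emph{watch set} $B_i\subseteq\Theta_i$ from a distribution $b_i(h_i)$, where $h_i$ is the record defined below. She sets $\xi_i=\one[r_i\in B_i]-p_i(B_i)$, or $\xi_i=0$ if agent $i$ is suspended.
\item With probability $\alpha$, she applies $g$ to the working periods of the current round, and the round continues. With probability $1-\alpha$, she draws the decision from $y(r)$ and announces that the round has ended.
\item She tells agent $i$ the values of $r_i$ and $B_i$.
\end{enumerate}
After every period, $S_i$ is replaced by $(1-\zeta^3)S_i+\xi_i$, with $\xi_i=0$ in rest periods. Agent $i$'s \emph{record} $h_i$ lists his past reports and watch sets, the past decisions, and the dates at which rounds began. It determines his benchmark and his score.

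It remains to choose the watch rules $b_i$. Given a strategy for agent $i$, let $q_i(h_i)$ be the conditional distribution of his next report. We find strategies and watch rules such that the strategies are best responses and each watch set maximizes $q_i(B)-p_i(B)$. The expected increment $\xi_i$ is then $\|q_i-p_i\|$. The score is capped and decays slowly, so this distance is small on average. Equilibrium play in a typical round is therefore close to an undetectable strategy.

Against $g$, an undetectable strategy gains nothing. Against $y$, it loses in proportion to how often it lies. Each agent can secure nearly his truthful payoff by being honest, so in equilibrium he must lie rarely.

The random end of a round does two jobs. It reproduces the discount factor $\alpha$ for which $g$ is admissible. It also confines $y$ to a period that the agents cannot recognize in advance, and after which whatever $y$ reveals about other agents is of almost no use.

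\section{Implementable social choice functions}\label{sec:char}

In this section and the next, all transition probabilities are positive.

\subsection{Dynamic monotonicity}

Fix a social choice function $x$ and an agent $i$. Let $P_{-i}$ be the transition matrix of the other agents' types, and let $\Omega_i$ be the set of its rows. An element $\omega\in\Omega_i$ is a belief about the others' current types, given their previous types. We write $\omega'=P_{-i}(\theta_{-i},\cdot)$ for the next belief, and $\E_\omega$ for the expectation over $\theta_{-i}\sim\omega$. With one agent, $\omega$ can be dropped. For a report $r\in\Theta_i$, define $U_\omega(r)\in\R^{\Theta_i}$ by
\[
U_\omega(r)(\theta_i)=\E_\omega\big[u_i(x(r,\theta_{-i}),\theta_i)\big].
\]

Let $D$ be the space of vectors in $\R^{\Theta_i}$ whose coordinates sum to zero, and let
\[
C_r=\{d\in D: d(\theta_i)\ge0\text{ for all }\theta_i\neq r\}.
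\]
If the true type behind report $r$ has distribution $f$, we call $d=f-\delta_r\in C_r$ the \emph{discrepancy}. It yields a current gain of $d\cdot U_\omega(r)$. It also creates a gap $dP_i$ between tomorrow's type distribution and tomorrow's benchmark, which must be closed by further lies.

A function on $D$ is \emph{sublinear} if it is convex and positively homogeneous. We call $x$ \emph{dynamically monotone} if, for each agent $i$, there are sublinear functions $\Phi_\omega\colon D\to\R$, one for each $\omega\in\Omega_i$, such that
\begin{equation}\label{eq:DM}
\Phi_\omega(d)+d\cdot U_\omega(r)\le\E_\omega\big[\Phi_{\omega'}(dP_i)\big]
\qquad\text{for all }\omega,\ r,\text{ and }d\in C_r .
\end{equation}
One can read $\Phi_\omega(d)$ as the cost of closing the gap $d$. Sublinearity reflects the fact that gaps created by different lies can offset each other when they hide behind the same report.

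In the example of Section~\ref{sec:example}, take $\Phi(d)=4|d(C)|$. The right side of \eqref{eq:DM} is $|d(A)|$. The left side equals $d(B)$, $d(A)$, and $0$ for the reports $A$, $B$, and $C$, respectively. So the condition holds.

\begin{rem}[Serially independent types]\label{rem:iid}
If types are serially independent, then $\Omega_i$ is a singleton and $dP_i=0$. We may then replace $\Phi$ by any linear function $d\mapsto-d\cdot z$ lying below it. Condition \eqref{eq:DM} becomes $U(r)(\theta_i)-U(r)(r)\le z(\theta_i)-z(r)$. By \citet{Rochet}, such a vector $z$ exists if and only if the interim rule is cyclically monotone. So dynamic monotonicity reduces to the condition of \citet{BK}.
\end{rem}

\subsection{Characterization and error bound}

Call $x$ \emph{revealing} if, for each $i$, the equality $x(\theta_i,\theta_{-i})=x(\theta_i,\theta_{-i}')$ implies $P_{-i}(\theta_{-i},\cdot)=P_{-i}(\theta'_{-i},\cdot)$. This holds if there is one agent, if types are serially independent, or if the decision includes a public announcement of the type profile.

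\begin{thm}[Characterization and optimal rate]\label{thm:char}
Suppose that all transition probabilities are positive. For a revealing social choice function $x$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $x$ is asymptotically implementable with transfers;
\item $x$ is dynamically monotone;
\item there is a constant $C$ such that, for every $\beta$, some mechanism without transfers has a truthful equilibrium with decision error at most $C\sqrt{1-\beta}$;
\item $x$ is asymptotically implementable without transfers.
\end{enumerate}
The implication from (ii) to (iii) holds even if $x$ is not revealing. The order $\sqrt{1-\beta}$ cannot be improved in general.
\end{thm}

By Remark~\ref{rem:iid}, when types are serially independent, weak cyclical monotonicity is necessary and sufficient for any number of agents. The error has the same order as the static bound of \citet{BK} with $1/(1-\beta)$ linked problems, although our constant depends on the environment.

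To prove necessity, we compute the cost of closing each gap by value iteration. If the iteration does not produce a solution of \eqref{eq:DM}, it produces a finite tree of lies that is undetectable and profitable. Such trees play the role of Rochet's cycles.

For sufficiency, we derive bounded payments from the functions $\Phi_\omega$ and then pay them in tokens. Each agent's balance moves up or down by one every period. A balance that overflows enters him in a lottery to become dictator, and one that underflows exposes him to a lottery for his worst constant decision. His report affects the probability of moving up. Under truth-telling the balances are independent fair random walks, so the value of a token can be computed first and the probabilities fitted to it afterwards.

\section{Limits of finite tests}\label{sec:limits}

Dynamic monotonicity asks for a function on an infinite set. The next result shows that it cannot be replaced by any condition that can be checked by a finite computation.

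\begin{thm}[Undecidability]\label{thm:undecidable}
Consider environments with one agent, rational utilities, and positive rational transition probabilities. No algorithm decides, given such an environment and a social choice function $x$, whether $x$ is asymptotically implementable. This holds both with and without transfers.
\end{thm}

The reason is that one lie can force an unending sequence of corrections. Only types in surplus are moved to a given report, so the corrections evolve by a linear map followed by a coordinatewise positive part. Such dynamics can simulate a computer. We arrange that the corrections cost exactly as much as the first lie gains if a given program runs forever, and strictly less if it halts.

\begin{cor}[No string length suffices]\label{cor:strings}
There are a one-agent environment with positive transition probabilities and an asymptotically implementable social choice function $x$ with the following property. For every $K$, some reporting strategy almost surely reproduces the truthful long-run frequency of every string of $K$ consecutive reports, and yields a strictly higher long-run average payoff under $x$ than truth-telling.
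\end{cor}

The gains in Corollary~\ref{cor:strings} may shrink as $K$ grows, but no $K$ removes them.

\section{Conclusion}\label{sec:conclusion}

With independent private values, linking decisions over time achieves in the limit everything that transfers achieve, even when information is persistent and agents learn from past decisions. Persistence does change what is implementable. Cyclical monotonicity gives way to a sublinear condition that no algorithm can check.

Our results have limits. They concern the existence of a good equilibrium, and they require the principal to know the transition matrices. They do not cover interdependent values, correlation across agents, decisions that affect transitions, or distinct types with identical preferences. For social choice functions that are not revealing, Theorem~\ref{thm:main} still applies, but we have shown only that dynamic monotonicity is sufficient.

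\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary results}\label{sec:prelim}

\begin{lem}[Factorization]\label{lem:factor}
Fix a mechanism and a strategy profile.
\begin{enumerate}[label=(\roman*)]
\item Conditional on the messages, signals, and decisions so far, the agents' type histories are independent. The conditional law of agent $i$'s types depends only on his strategy and on the part of this history that he has seen.
\item Under a direct rule, let one agent switch from truth-telling to an undetectable strategy. Then the joint law of all reports, all decisions, and the other agents' types is unchanged.
\end{enumerate}
\end{lem}

\begin{proof}
The probability of a finite play is a product of $n+1$ factors. The principal's factor involves no types. Agent $i$'s factor is the probability of his types and messages when his strategy is fed the signals and decisions that he sees. This gives (i). For (ii), sum the switching agent's factor over his types. Under either strategy, the result is the probability of his report sequence under his Markov chain.
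\end{proof}

We now verify \eqref{eq:inclusions}. Given an equilibrium with transfers, let $g$ be the direct rule that treats reports as types and simulates the equilibrium. An agent in the original mechanism can apply an undetectable strategy to his types and feed the results to his equilibrium strategy. His utility from decisions is the same as when he uses the undetectable strategy against $g$. By the argument for Lemma~\ref{lem:factor}(ii), the law of messages, signals, and decisions is unchanged, and hence so are his expected payments. The deviation is unprofitable, so $g$ is $\beta$-admissible.

\begin{lem}[A strictly monotone lottery]\label{lem:y}
There are a map $y\colon\Theta\to\Delta(X)$ with full-support values, functions $\psi_i\colon\Theta_i\to\R$, and a constant $c>0$ such that, for all $i$, all $r_{-i}$, and all $r_i\ne\theta_i$,
\[
u_i(y(\theta_i,r_{-i}),\theta_i)-\psi_i(\theta_i)\ge u_i(y(r_i,r_{-i}),\theta_i)-\psi_i(r_i)+c .
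\]
\end{lem}

\begin{proof}
Let $\tilde u_i(\theta_i)\in\R^X$ be $u_i(\cdot,\theta_i)$ minus its average over $X$. For small $\kappa>0$, let $y(r)$ be the uniform distribution plus $\kappa\sum_j\tilde u_j(r_j)$, and let $\psi_i(r_i)=\frac\kappa2\|\tilde u_i(r_i)\|_2^2$. The advantage of the truthful report is $\frac\kappa2\|\tilde u_i(\theta_i)-\tilde u_i(r_i)\|_2^2$, which is positive because different types have different preferences.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $\alpha\in[1/2,1)$ and an $\alpha$-admissible rule $g$ whose truthful outcome at discount factor $\alpha$ is $\mu$. Consider the mechanism of Section~\ref{sec:adaptive}. Constants in $O(\cdot)$ depend only on the environment. Terms $o(1)$ vanish as $\beta\to1$ with $\alpha$ fixed, uniformly in $g$.

\paragraph{Equilibrium and watch rules}
A \emph{Markov strategy} $\sigma_i$ assigns a distribution over messages to each pair of a record and a current type. Given $\sigma_i$, let $f_i(h_i)$ and $q_i(h_i)$ be the laws of agent $i$'s current type and current report, computed by Bayes's rule from his own past reports. Overrides ensure that $q_i\ge\zeta p_i$, so $q_i$ and $p_i$ have the same support. Thus $f_i$ and $q_i$ are defined at every record whose reports lie in the supports of their benchmarks, whatever its decisions and watch sets. They are continuous in $\sigma_i$. Apply Lemma~\ref{lem:factor}(i), counting overrides as part of the agent's strategy. It shows that $f_i$ and $q_i$ remain the conditional laws given all records and the other agents' private histories, whatever strategies the others use.

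Call a record of agent $i$ \emph{feasible} if, given its reports and round dates, its decisions have positive probability when the others use Markov strategies. Since $q_j$ and $p_j$ always have the same support, feasibility does not depend on those strategies or on the watch rules. Given $(\sigma_{-i},b)$, agent $i$ faces a discounted Markov decision problem whose state is a feasible record and a current type. Its transition probabilities are ratios of polynomials in finitely many coordinates of $(\sigma_{-i},b)$, with positive denominators. The value of each message at each state is a uniform limit of finite-horizon values, so it is continuous in $(\sigma_{-i},b)$ in the product topology.

Map $(\sigma,b)$ to the set of $(\sigma',b')$ with two properties. First, each $\sigma_i'$ uses only optimal messages at every state with a feasible record. Second, each $b_i'(h_i)$ uses only sets $B$ that maximize $q_i(B\mid h_i)-p_i(B\mid h_i)$. The domain is a countable product of simplices. The correspondence has nonempty convex values and a closed graph. Such a correspondence on a compact convex subset of a locally convex Hausdorff space has a fixed point \citep{Glicksberg}. Fix one, $(\sigma,b)$, and let the principal commit to $b$. Then $\sigma$ is an equilibrium. It is perfect Bayesian, since Bayes's rule determines beliefs at all feasible records.

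\paragraph{Equilibrium reports are close to the benchmark}
Let $e_j^t=\|q_j-p_j\|$ in working periods and $e_j^t=0$ in rest periods. Suppose that agent $j$ follows $\sigma_j$, while the others use any strategies. By the choice of $b_j$, the expectation of $\xi_j^t$ given all records is $e_j^t$. (During suspension both vanish.) The score always lies in $[-\zeta^{-3},\zeta^{-2}+1]$, and $\xi_j^t=\zeta^3S_j^t+(S_j^{t+1}-S_j^t)$. Summation by parts gives
\begin{equation}\label{eq:detect}
(1-\beta)\sum_t\beta^t\E e_j^t\le\zeta^3(\zeta^{-2}+1)+2(1-\beta)\zeta^{-3}\le2\zeta+o(1).
\end{equation}

\paragraph{An honest agent is rarely overridden}
Define agent $i$'s \emph{honest} strategy as follows. Conditional on everything up to the first period of a round, his type in its first working period has a law within $\zeta$ of $\pi_i$, by \eqref{eq:mixing}. Using a maximal coupling, he sends a message whose conditional law is exactly $\pi_i$ and which equals his type with probability at least $1-\zeta$. In a later working period, he sends his true type if his last report was true, and otherwise he draws a message from $p_i$.

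Given all records, each of his reports has law $p_i$ and is independent of the current watch set. So the $\xi_i^t$ are martingale differences with variance at most $1/4$. Hence $\E(S_i^t)^2\le\frac14\sum_{s\ge0}(1-\zeta^3)^{2s}\le\zeta^{-3}$. By Chebyshev's inequality, he is suspended in period $t$ with probability at most $\zeta$. Therefore
\begin{equation}\label{eq:override}
\P(\text{an honest agent is overridden in period }t)\le2\zeta .
\end{equation}

\paragraph{Averages over rounds}
Let round $m$ start at date $t_m$. The round lengths are independent copies of a variable $N$ with mean $\ell=G+L=O(L)$ and finite variance. No strategy affects them. For random variables $Z_m$ attached to the rounds, put
\[
\langle Z\rangle=(1-\E\beta^N)\sum_m\E\big[\beta^{t_m}Z_m\big].
\]
Then $\langle1\rangle=1$, and $\langle Z\rangle$ is unchanged if each $Z_m$ is replaced by its conditional expectation at the start of round $m$. Within round $m$ we have $|\beta^t-\beta^{t_m}|\le\beta^{t_m}(1-\beta)(t_{m+1}-t_m)$. Also $(1-\beta)/(1-\E\beta^N)\to1/\ell$. So, uniformly over processes $(\varphi^t)$ bounded by a given constant,
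\begin{equation}\label{eq:rounds}
(1-\beta)\sum_t\beta^t\E\varphi^t=\frac1\ell\Big\langle\sum_{t\in\text{round}}\varphi^t\Big\rangle+o(1).
\end{equation}

\paragraph{Ideal rounds}
Let $\tau$ be a profile of undetectable strategies. The \emph{ideal round} under $\tau$ runs $g$ from stationary types, with reports given by $\tau$. After the reports of each period, with probability $1-\alpha$, the decision is drawn from $y$ instead and play stops. Agent $i$'s expected total utility is
\[
W_i(\tau)=\sum_{k\ge0}\alpha^k\,\E\big[\alpha\,u_i(a^k,\theta_i^k)+(1-\alpha)\,u_i(y(r^k),\theta_i^k)\big],
\]
where the expectation refers to $g$ run forever. Let $W_i^*$ be its value under truth-telling. Let $\lambda_i(\tau)=(1-\alpha)\sum_k\alpha^k\P(r_i^k\ne\theta_i^k)$.

By Lemma~\ref{lem:factor}(ii), neither $W_i(\tau)$ nor $\lambda_i(\tau)$ changes if the other agents become truthful. The terms with $a^k$ then sum to at most their truthful value, by admissibility. For the terms with $y$, use Lemma~\ref{lem:y} and the equality $\E\psi_i(r_i^k)=\E\psi_i(\theta_i^k)$. We obtain
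\begin{equation}\label{eq:strict}
W_i(\tau)\le W_i^*-c\,\lambda_i(\tau).
\end{equation}

\paragraph{Coupling an actual round with an ideal round}
Fix the records at the start of a round. We convert $\sigma_j$ into an undetectable strategy $\tau_j$. Let $f$ be the conditional law of agent $j$'s type in the first working period. By \eqref{eq:mixing}, $f\le(1+\zeta)\pi_j$.

On seeing its first type $\theta_j$, the strategy $\tau_j$ begins a simulation with probability $f(\theta_j)/((1+\zeta)\pi_j(\theta_j))$, and otherwise \emph{abandons}. Conditional on beginning, the type has law $f$. The simulation extends agent $j$'s record as if the round never ended. It uses the observed decisions, and it draws watch sets and overrides itself. In each period, $\sigma_j$ and the override produce a proposed report $r$, which is accepted with probability $\min\{1,p_j(r)/q_j(r)\}$. If the proposal is rejected, the strategy abandons and draws this period's report in proportion to $(p_j-q_j)^+$. All other reports after abandonment are drawn from the benchmark.

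Acceptance depends only on the record and the proposal. So, given the simulated record and no abandonment, the proposal has law $q_j$, it is rejected with probability $\|q_j-p_j\|$, and the report has law $p_j$. Reports also have law $p_j$ given an earlier abandonment. This holds for every sequence of decisions, so $\tau_j$ is undetectable.

Couple the working periods of the actual round under $\sigma$ with the ideal round under $\tau$, so that they agree until some strategy abandons. The probability that the coupling breaks is at most $n\zeta$ plus the conditional expectation of $\sum_j\sum_{t\in\text{round}}e_j^t$. By \eqref{eq:detect} and \eqref{eq:rounds}, its $\langle\cdot\rangle$-average is $O(L\zeta)+o(1)$. From the break onward, each of the two rounds lasts $L$ working periods in expectation. Hence, for any bounded function of the current types and decision, the expected totals over the two rounds differ on $\langle\cdot\rangle$-average by
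\begin{equation}\label{eq:couple}
O(L^2\zeta)+o(1)=O(1/L)+o(1).
\end{equation}

Now suppose that agent $i$ deviates to the honest strategy. Condition also on his private history at the start of the round. Couple the actual round with the ideal round in which he is truthful and each $j\neq i$ uses $\tau_j$, taking his first message as his first ideal type. This coupling breaks only if that message differs from his type, he is overridden, or another strategy abandons. The bound \eqref{eq:detect} still holds for $j\ne i$. With \eqref{eq:override}, it gives \eqref{eq:couple} again. In this ideal round his utility is exactly $W_i^*$, by Lemma~\ref{lem:factor}(ii).

\paragraph{The equilibrium outcome}
The honest deviation is unprofitable, and utility in rest periods does not depend on strategies. So \eqref{eq:rounds} and the two couplings give $\langle W_i(\tau)\rangle\ge W_i^*-O(1/L)-o(1)$, where the average is taken under $\sigma$. By \eqref{eq:strict},
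\begin{equation}\label{eq:fewlies}
\langle\lambda_i(\tau)\rangle=O(1/L)+o(1)\qquad\text{for every }i.
\end{equation}

Fix $\varphi\colon\Theta\times X\to[-1,1]$. Under $g$ and $\tau$, reports and decisions have their truthful law. So the expected total of $\varphi(\theta^k,a^k)$ over the ideal round is
\[
\alpha L\int\varphi\,d\mu+O\Big(1+L\sum_i\lambda_i(\tau)\Big).
\]
Rest periods contribute at most $G$ in absolute value. By \eqref{eq:rounds}, \eqref{eq:couple}, and \eqref{eq:fewlies}, the integral of $\varphi$ under the equilibrium outcome is $\int\varphi\,d\mu+O(G/L)+o(1)$. Since $G=O(\log L)$, this proves the second statement of the theorem.

Let $\mathcal O$ be the set of limits of sequences $\mu_k\in\MM_{\alpha_k}$ with $\alpha_k\to1$. It is nonempty and compact. By compactness of $\Delta(\Theta\times X)$, the set $\MM_\beta$ eventually lies in any neighborhood of $\mathcal O$. By the second statement, the distance from each point of $\mathcal O$ to $\NN_\beta$ tends to zero, and the convergence is uniform because $\mathcal O$ is compact. With \eqref{eq:inclusions}, all three sets converge to $\mathcal O$. Finally, a secret initial lottery over admissible rules is admissible. So each $\MM_\beta$ is convex, and so is $\mathcal O$. \qed

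\subsection{Proof of Theorem~\ref{thm:char}}\label{sec:proof_char}

Clearly (iii) implies (iv), and (iv) implies (i). We prove the other two implications and then the lower bound.

\subsubsection*{Necessity: (i) implies (ii)}

Fix agent $i$, and write $P=P_i$ and $\bar u=\max|u_i|$. Since $P$ is positive, there is $\rho<1$ with $\|dP\|_1\le\rho\|d\|_1$ for all $d\in D$. Let $K=\bar u/(1-\rho)$.

\paragraph{Value iteration}
Define $\Phi^0_\omega(e)=K\|e\|_1$ and
\[
\Phi^{k+1}_\omega(e)=\inf\Big\{\sum_r\big(\E_\omega\Phi^k_{\omega'}(d_rP)-d_r\cdot U_\omega(r)\big):\ d_r\in C_r,\ \sum_rd_r=e\Big\}.
\]
Every nonzero $e\in D$ has the decomposition $d_r=e^-(r)\,(e^+/\|e^+\|_1-\delta_r)$, for which $\sum_r\|d_r\|_1=\|e\|_1$. Hence $\Phi^1_\omega(e)\le(K\rho+\bar u)\|e\|_1=\Phi^0_\omega(e)$, and the sequence is decreasing.

Suppose that $\Phi^k_\omega(0)=0$ for all $k$ and $\omega$. Decompositions can be added and scaled. By induction, each $\Phi_\omega^k$ is therefore sublinear, with $-K\|e\|_1\le-\Phi_\omega^k(-e)\le\Phi_\omega^k(e)\le K\|e\|_1$. The limits $\Phi_\omega$ are finite and sublinear. For $d\in C_r$, use the decomposition with the single nonzero term $d_r=d$, and let $k\to\infty$. This gives \eqref{eq:DM}.

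Otherwise, take the first $k$ such that $\Phi^k_{\omega^0}(0)<0$ for some $\omega^0$. We show that (i) fails. Unrolling the recursion gives vectors $d(h)\in C_{r^s}$, indexed by sequences $h=(r^0,\omega^1,r^1,\dots,\omega^s,r^s)$ with $s<k$, such that
\begin{equation}\label{eq:tree}
\sum_rd(r)=0,\qquad\sum_rd(h,\omega',r)=d(h)P,
\end{equation}
and
\begin{equation}\label{eq:treegain}
\E\Big[\sum_{s<k}\ \sum_{r^0,\dots,r^s}d(h)\cdot U_{\omega^s}(r^s)\Big]>K\,\E\Big[\sum_{r^0,\dots,r^{k-1}}\|d(h)P\|_1\Big].
\end{equation}
Here the expectations are over the chain of beliefs started at $\omega^0$.

\paragraph{An undetectable strategy}
Since $x$ is revealing, some function of agent $i$'s report and the decision returns the next belief whenever the decision agrees with $x$. Extend this function arbitrarily to other decisions, and call its values the decoded beliefs.

Fix a date $t\ge1$. The agent is truthful before $t$. If his decoded belief for period $t$ is not $\omega^0$, he remains truthful. Otherwise, count periods from $t$, and let $r^{-1}$ be his last report. For each $h$, put
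\[
m(h)=\Big(\prod_{j=0}^sP(r^{j-1},r^j)\Big)\delta_{r^s}+\kappa\,d(h).
\]
We take $\kappa>0$ so small that these finitely many vectors are nonnegative, which is possible because $P$ is positive and $d(h)\in C_{r^s}$. By \eqref{eq:tree}, $\sum_rm(r)=P(r^{-1},\cdot)$ and $\sum_rm(h,\omega',r)=m(h)P$. Let type $\theta_i$ first report $r$ with probability proportional to $m(r)(\theta_i)$. After $h$ and the decoded belief $\omega'$, let him report $r$ with probability proportional to $m(h,\omega',r)(\theta_i)$. By induction, for any decoded beliefs, $m(h)(\theta_i)$ is the joint probability of the reports in $h$ and the current type $\theta_i$. The coordinates of $d(h)$ sum to zero, so the reports have the benchmark law.

After these $k$ periods, the agent reports by a maximal coupling of the benchmark with the law of his type, conditional on his past reports and the decisions. If the current discrepancy is $d$, he lies next period with probability $\|dP\|_1/2$, and the next discrepancy has expected norm $\|dP\|_1$. So the probability of a lie shrinks by a factor of at least $\rho$ per period. The whole strategy is undetectable.

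Under any direct rule, Lemma~\ref{lem:factor}(ii) shows that the gain from an undetectable strategy in a given period is $\E[u_i(a,\theta_i)-u_i(a,r_i)]$. Suppose that $x$ is applied in every period. Conditional on the deviation starting, the total gain in the first $k$ periods is $\kappa$ times the left side of \eqref{eq:treegain}. Each later lie costs at most $2\bar u$, so the total later loss is at most $\kappa$ times the right side. The deviation starts with positive probability. Its undiscounted gain $\Gamma$ is therefore positive. By stationarity, $\Gamma$ does not depend on $t$.

\paragraph{Contradiction}
Choose $J$ so that, under any rule, the periods after $t+J$ contribute at most $\Gamma/4$ in absolute value. If (i) holds, then \eqref{eq:inclusions} gives $\beta$-admissible rules whose decision error vanishes as $\beta\to1$. By averaging over dates, we can choose $t=t(\beta)$ so that the probability of any error in periods $t-1,\dots,t+J$ also vanishes. The deviation preserves the law of reports and decisions. So, with probability tending to one, play in this window coincides with play against $x$. The gain, discounted to period $t$, is then at least $\Gamma/2-o(1)$. This contradicts admissibility.

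\subsubsection*{Sufficiency: (ii) implies (iii)}

Let $\eta=1-\beta$. It suffices to treat small $\eta$, since otherwise a constant decision satisfies (iii) with a large $C$. We will choose a large constant $A$ and then a much larger constant $A'$. Put $\e=A'\sqrt\eta$ and $x_\e=(1-\e)x+\e y$. Constants in $O(\cdot)$ do not depend on $A$, $A'$, or $\eta$, once $\eta$ is small enough given $A$ and $A'$.

All reports are made public at the end of each period. So agent $i$'s belief $\omega^t$ about truthful opponents is a function of past reports. In period $0$ it is $\pi_{-i}=\bigotimes_{j\ne i}\pi_j$, the stationary average of the beliefs in $\Omega_i$. Defining $\Phi_{\pi_{-i}}$ as the corresponding average of the $\Phi_\omega$ preserves \eqref{eq:DM}. By the one-shot deviation principle, we need only consider a single lie followed by truth-telling.

\paragraph{Rewards and punishments}
Let $v_i$ be agent $i$'s stationary payoff under $x$. Let $\overline v_i$ be his stationary payoff when he chooses every decision, and let $\underline v_i$ be his payoff from his worst constant decision. We claim that $\underline v_i\le v_i\le\overline v_i$, and that if either inequality is an equality, then no lie raises his expected current utility under $x$. In that case, call agent $i$ \emph{exceptional}.

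The claim about $\overline v_i$ is clear, since equality means that $x$ always selects one of his favorite decisions. For $\underline v_i$, let $d_r=\pi_i-\delta_r$, which lies in the interior of $C_r$ relative to $D$. We have $d_rP_i=\sum_{r'}P_i(r,r')d_{r'}$, so
\begin{equation}\label{eq:jensen}
\Phi_\omega(d_rP_i)\le\sum_{r'}P_i(r,r')\,\Phi_\omega(d_{r'}).
\end{equation}
Average \eqref{eq:DM} at $d_r$ over independent stationary $r$ and $\omega$, and apply \eqref{eq:jensen}. The terms in $\Phi$ cancel, leaving $v_i\ge\E[\pi_i\cdot U_\omega(r)]\ge\underline v_i$.

If $v_i=\underline v_i$, all these inequalities are equalities. Take a linear function below $\Phi_\omega$ that touches it at $d_rP_i$. By equality in \eqref{eq:jensen}, it touches at every $d_{r'}$. These vectors positively span $D$, so $\Phi_\omega$ is linear. Then \eqref{eq:DM} is a linear inequality on $C_r$ that is tight at an interior point, so it is an identity on $D$. Thus $d\cdot U_\omega(r)$ does not depend on $r$ for any $d\in D$. Neither does $\pi_i\cdot U_\omega(r)=\underline v_i$. Hence $U_\omega(r)$ does not depend on $r$, which proves the claim.

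In \emph{regime} $(j,+)$, agent $j$'s reported favorite decision is chosen forever. In regime $(j,-)$, his worst constant decision is chosen forever. Truth-telling is an equilibrium in both. Let $\Delta_i^{j,\pm}$ be agent $i$'s stationary payoff in regime $(j,\pm)$ minus his stationary payoff under $x_\e$.

His payoff under $y$ is below $\overline v_i$, since $y$ has full support and some type is not indifferent. By Lemma~\ref{lem:y}, it exceeds his payoff from stationary reports that are independent of his type, and hence it exceeds $\underline v_i$. Put $s_i=\e$ if $i$ is exceptional and $s_i=1$ otherwise. Then, for some constant $c_1>0$,
\begin{equation}\label{eq:gaps}
\Delta_i^{i,+}\ge c_1s_i,\qquad\Delta_i^{i,-}\le-c_1s_i .
\end{equation}

\paragraph{Payments}
Fix a nonexceptional agent $i$. Write $\Phi_\omega(d)=\max_{z\in Z_\omega}d\cdot z$, with $Z_\omega\subset D$ compact and convex. Given $z\in Z_\omega$ and $r$, condition \eqref{eq:DM} and the minimax theorem yield vectors $z'_{\omega'}\in Z_{\omega'}$ such that
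\begin{equation}\label{eq:promise}
d\cdot(z+U_\omega(r))\le\E_\omega[dP_i\cdot z'_{\omega'}]\qquad\text{for all }d\in\Delta(\Theta_i)-\delta_r .
\end{equation}
Start from any $z^0\in Z_{\pi_{-i}}$, and use this selection to define $z^t\in Z_{\omega^t}$ as a function of past reports. With $p^t$ denoting the benchmark, pay the agent
\[
p^t\cdot z^t-z^t(r)-U_{\omega^t}(r)(r)
\]
for report $r$ in period $t$. Under $x$, a truthful type $\theta_i$ then has expected net utility $p^t\cdot z^t-z^t(\theta_i)$ in that period. This has mean zero whenever the previous report was true. Hence, with $d=\delta_{\theta_i}-\delta_r$, a single lie gains
\[
d\cdot(z^t+U_{\omega^t}(r))-\beta\E[dP_i\cdot z^{t+1}],
\]
which is at most $O(\eta)$ by \eqref{eq:promise}. For an exceptional agent, zero payments achieve the same bound.

Under $x_\e$, pay $1-\e$ times these amounts, less $\e\psi_i(r)$. By Lemma~\ref{lem:y}, a single lie now loses at least $c\e-O(\eta)$.

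Next we center the payments. Let $\Pi^t(r)$ be the expected present value of agent $i$'s payments from period $t$ on, if his type is $r$ and everyone is truthful from then on. Replace the period-$t$ payment by
\[
\gamma_i^t(r)=\Pi^t(r)-p^t\cdot\Pi^t .
\]
Under the old payments, reporting $r$ and then telling the truth yields $\Pi^t(r)+\beta\E[dP_i\cdot\Pi^{t+1}]$. Under the new ones it yields the same amount minus $p^t\cdot\Pi^t$. So the loss from a lie is unchanged. The terms involving future vectors $z$ drop out of $\Pi^t$, and the chains mix geometrically. Hence $|\gamma_i^t|\le c_2s_i$ for some constant $c_2$.

\paragraph{The value of a token}
Let $R=\lceil\eta^{-1/2}\rceil$. The balances form a vector $b\in\{-R,\dots,R\}^n$, initially zero. At the end of each period, a vector of coins $\xi\in\{-1,1\}^n$ is drawn, and we set $k=b+\xi$. Say that $j$ \emph{overflows} if $|k_j|=R+1$, and let $N(k)$ be the number of agents who do. For each such $j$, with probability $A\eta$, play switches permanently to regime $(j,\operatorname{sign}k_j)$. These events are mutually exclusive. If there is no switch, the new balance vector $[k]$ is $k$ truncated to $[-R,R]^n$. Let $T^*$ be the number of periods until a regime begins.

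Suppose for now that all coins are fair and independent. Ignoring switches, the expected change in $b_j^2$ in one period is $1-(R+\frac12)\one[|b_j|=R]$. Summing with discounting shows that, from any initial balances,
\begin{equation}\label{eq:overflow}
\sum_t\beta^t\P(|b_j^t|=R)\le\frac{\eta^{-1}+R^2}{R}=O(\eta^{-1/2}),
\qquad\text{so}\qquad\E\beta^{T^*}=O(A\sqrt\eta).
\end{equation}
Let $Y_i(b)=\eta^{-1}\E[\beta^{T^*}\Delta_i^{\text{regime}}]$, starting from $b$. Then $\eta|Y_i|=O(A\sqrt\eta)$, and $Y_i(b)=\beta\E J_i(b+\xi)$, where
\[
J_i(k)=A\sum_{j\text{ overflows}}\Delta_i^{j,\operatorname{sign}k_j}+\big(1-A\eta N(k)\big)Y_i([k]).
\]
Take $A'$ large relative to $A$, so that $\eta|Y_i|\le c_1s_i/2$. Let $\one_i$ be the $i$th unit vector, and put $I(b)=Y_i(b+\one_i)-Y_i(b)$. Then
\[
J_i(k+\one_i)-J_i(k)=
\begin{cases}
A\big(\Delta_i^{i,+}-\eta Y_i([k])\big)&\text{if }k_i=R,\\
A\big(\eta Y_i([k])-\Delta_i^{i,-}\big)&\text{if }k_i=-R-1,\\
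\big(1-A\eta N(k)\big)I([k])&\text{otherwise.}
\end{cases}
\]
By \eqref{eq:gaps}, the first two values are at least $Ac_1s_i/2$. Iterate the identity $I(b)=\beta\E[J_i(b+\xi+\one_i)-J_i(b+\xi)]$ until the first step $T$ at which $k_i\in\{R,-R-1\}$. For a simple random walk, $\E T\le(R+1)^2$. By Jensen's inequality and \eqref{eq:overflow},
\[
I(b)\ge\frac{Ac_1s_i}2\Big(\beta^{(R+1)^2}-O(A\sqrt\eta)\Big)\ge\frac{Ac_1s_i}8
\]
for small $\eta$, since $\beta^{(R+1)^2}\to\exp(-1)$. So every increment of $J_i$ in coordinate $i$ is at least $Ac_1s_i/16$. Define
\[
H_i(b)=\beta\big(\E[J_i(b+\xi)\mid\xi_i=1]-\E[J_i(b+\xi)\mid\xi_i=-1]\big).
\]
For $\beta\ge1/2$ we get $H_i(b)\ge Ac_1s_i/16$. Choose $A>32c_2/c_1$, so that $H_i(b)>2|\gamma_i^t|$.

\paragraph{The token mechanism}
Until a switch occurs, the principal draws the decision from $x_\e(r)$. Given the reports, she draws the coins independently and publicly, with
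\[
\P(\xi_i=1)=\frac12+\frac{\gamma_i^t(r_i)}{H_i(b)} .
\]
No money is paid. Each $\gamma_i^t$ has mean zero under the benchmark. So under truth-telling the coins are fair and independent given the public history. By \eqref{eq:overflow}, the decision error is at most $\e+\E\beta^{T^*}$, which is at most a constant times $\sqrt\eta$.

Let agent $i$ make any report $r$ in period $t$ and be truthful afterwards. His expected discounted sum of utilities equals its value if $x_\e$ were used forever, plus the effect of a switch. By geometric mixing, this effect is
\[
\eta^{-1}\E[\beta^{T^*}\Delta_i^{\text{regime}}]+O(\E\beta^{T^*}).
\]
From his point of view, only his own coins in periods $t$ and $t+1$ can be biased. The bound \eqref{eq:overflow} holds from any balances, so the last term is $O(A\sqrt\eta)$. By the definition of $H_i$, the first term is
\[
Y_i(b)+\gamma_i^t(r)+\beta\E\big[\gamma_i^{t+1}(\theta_i^{t+1})\,\one[\text{no switch at the end of period }t]\big].
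\]
Removing the indicator changes this by $O(A\eta)$. So, up to a constant and an error $O(A\sqrt\eta)$, each report is worth the same as under the payments $\gamma_i$. A lie therefore loses at least $cA'\sqrt\eta-O(A\sqrt\eta)$. This is positive when $A'$ is large relative to $A$, so truth-telling is optimal after every history.

\subsubsection*{The rate is optimal}

Let $n=1$, with types independent and uniform on $\{1,2\}$. Let $X=\{0,1\}$, $u(a,\theta)=a\theta$, and $x(\theta)=\theta-1$. This function is cyclically monotone. Take an equilibrium without transfers whose decision error $e$ is small. Let $g^t$ be the probability that $a^t=1$ given the types up to $t$, and define
\[
w^t=\E\Big[\sum_{s\ge t}\beta^{s-t}\theta^s\big(g^s-x(\theta^s)\big)\ \Big|\ \theta^0,\dots,\theta^{t-1}\Big].
\]
Fix the types before $t$, and display only the dependence on $\theta^t$. With $\chi^t=g^t(2)-g^t(1)$, the two incentive constraints give
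\[
\chi^t\le\beta\big(w^{t+1}(1)-w^{t+1}(2)\big)\le2\chi^t .
\]
Let $T=\lceil1/\eta\rceil$ and $M=\sum_{t<T}\beta^{t+1}\big(w^{t+1}-\E[w^{t+1}\mid\theta^0,\dots,\theta^{t-1}]\big)$. The summands are martingale differences with absolute values in $[\beta^t\chi^t/2,1]$. Since $\E\chi^t=1-2\P(a^t\ne x(\theta^t))$ and $e$ is small, $\E M^2$ is at least a constant times $T$. Also $\E M^4=O(T^2)$. By H\"older's inequality, $\E|M|$ is at least a constant times $\sqrt T$. On the other hand, the sum telescopes:
\[
M=\beta^Tw^T-w^0+\sum_{t<T}\beta^t\,\E\big[\theta^t(g^t-x(\theta^t))\mid\theta^0,\dots,\theta^{t-1}\big].
\]
Hence $\E|M|\le4e/\eta$, and $e$ is at least a constant times $\sqrt\eta$. \qed

\subsection{Proof of Theorem~\ref{thm:undecidable}}

By Theorem~\ref{thm:char}, it suffices to show that dynamic monotonicity is undecidable. A two-counter machine has finitely many instructions. Each instruction increments a counter and jumps, or branches on whether a counter is zero and decrements it if not, or halts. It is undecidable whether a given machine halts when started with both counters at zero \citep{Minsky}.

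Given an $m\times m$ matrix $W$ with rows $W_j$ satisfying $\|W_j\|_1\le1/4$, and weights $w\in[1/2,1]^m$, define for $z\in\R^m$
\[
\phi(z)=\sum_{t\ge0}w\cdot z^{(t)},\qquad z^{(0)}=z^+,\quad z^{(t+1)}=(z^{(t)}W)^+ .
\]
Thus
\begin{equation}\label{eq:phi}
\phi(z)=w\cdot z^++\phi(z^+W).
\end{equation}
The function $\phi$ is sublinear and $4/3$-Lipschitz in $\ell^1$. Indeed, suppose that a partial sum $\phi_k$ has both properties. Then $z\mapsto w\cdot z+\phi_k(zW)$ has both, and it is nondecreasing in each coordinate because $\frac12\ge\frac43\cdot\frac14$. Its composition with $z\mapsto z^+$, which is the next partial sum, therefore has both properties too.

\begin{lem}[Simulation at a known cost]\label{lem:machine}
From a two-counter machine one can compute $m$, rational $W$ and $w$ as above, a rational vector $z_0\ge0$, and a rational number $\Gamma$, such that:
\begin{enumerate}[label=(\alph*)]
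\item $z_0$ and all rows of $W$ have $\ell^1$ norm less than $1/(m+3)$;
\item $\phi(z_0)=\Gamma$ if the machine runs forever, and $\phi(z_0)<\Gamma$ if it halts;
\item the numbers $\phi(-W_j)$ are rational and can be computed.
\end{enumerate}
\end{lem}

We first deduce the theorem, and then prove the lemma.

\paragraph{The environment}
The types are $0,1,\dots,m$ and two further types $A$ and $B$. For $z\in\R^m$, put $\iota(z)=\sum_{j=1}^mz_j(\delta_j-\delta_0)$. The next type is uniformly distributed after $0$ and after $B$. After $j\in\{1,\dots,m\}$, its law is the uniform distribution plus $\iota(W_j)$. After $A$, it is the uniform distribution plus $\iota(z_0)$. By (a), all these probabilities are positive. For $d\in D$, write $\bar d=(d(1),\dots,d(m))$. Then
\[
dP=\iota\big(\bar dW+d(A)z_0\big).
\]

The function $x$ assigns a different decision to each type. Put $u(x(r),r)=0$ and, for $j=1,\dots,m$,
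\[
u(x(0),j)=-w_j,\quad u(x(j),0)=\phi(-W_j),\quad u(x(B),A)=\Gamma,\quad u(x(A),B)=0 .
\]
Call these four kinds of lies \emph{cheap}. Every other lie yields utility $-6$. Finally, for each type add a decision that gives $1$ to that type and $0$ to the others. These decisions ensure that different types have different preferences, and they do not enter \eqref{eq:DM}. By (c), the environment is computable. By (b), it remains to show that $x$ is dynamically monotone if and only if $\phi(z_0)\ge\Gamma$.

Suppose that $\phi(z_0)\ge\Gamma$, and let $\Phi(d)=\phi(\bar d)$. Consider first the vectors $d\in C_r$ that involve only cheap lies.
\begin{itemize}
\item For $r=0$, we have $d=\iota(z)$ with $z\ge0$, and \eqref{eq:DM} follows from \eqref{eq:phi}.
\item For $r=j$, we may take $d=\delta_0-\delta_j$, and both sides equal $\phi(-W_j)$.
\item For $r=B$, we may take $d=\delta_A-\delta_B$, and \eqref{eq:DM} reads $\Gamma\le\phi(z_0)$.
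\item For $r=A$, we may take $d=\delta_B-\delta_A$, and both sides are $0$.
\end{itemize}
Adding one unit of any other lie to $d$ lowers $d\cdot U(r)$ by $6$. It changes each of $\Phi(d)$ and $\Phi(dP)$ by at most $8/3$. So \eqref{eq:DM} holds on all of $C_r$.

Conversely, let $\Phi$ satisfy \eqref{eq:DM}, and put $\chi(z)=\Phi(\iota(z))-\phi(z)$. Write $\iota(z)=\iota(z^+)+\sum_jz_j^-(\delta_0-\delta_j)$. Apply sublinearity, then \eqref{eq:DM} to each term, and subtract \eqref{eq:phi}. This gives
\[
\chi(z)\le\chi(z^+W)+\sum_jz_j^-\,\chi(-W_j).
\]
Let $M$ be the least nonnegative number with $\chi(z)\le M\|z\|_1$ for all $z$. The inequality gives $M\le M/4$, so $\chi\le0$. Using \eqref{eq:DM} for the reports $B$ and $A$, we conclude that
\[
0\le\Phi(\delta_A-\delta_B)+\Phi(\delta_B-\delta_A)\le\Phi(\iota(z_0))-\Gamma+\Phi(\iota(-z_0))\le\phi(z_0)-\Gamma .
\]
This proves the theorem, given the lemma. \qed

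\subsection{Proof of Lemma~\ref{lem:machine}}

We simulate the machine so that the sum of all coordinates is predictable, except for one extra unit at the end of each machine instruction. We then use the weights $w$ to refund each extra unit one instruction in advance.

\paragraph{Arithmetic form}
Assign distinct primes $p_I\ge7$ to the instructions, and let $p=6\prod_Ip_I$. Code instruction $I$ with counters $c_1,c_2$ by any integer $N=p_I2^{c_1}3^{c_2}5^{c_3}$. Executing the instruction multiplies $N$ by a positive rational number $q$ that depends only on $N\bmod p$ and satisfies $pq\in\mathbf Z$. We multiply $q$ by a power of $5$ so that $q\ge1$. For the halting instruction, let $q=1$. We obtain an infinite sequence of codes $N_0,N_1,\dots$ with $N_{k+1}=q_kN_k$.

\paragraph{A register system}
Let $\nu=2^{-p}$, and let $\lambda$ be a positive integer power of $\nu$, to be chosen. Then $\nu^q$ and $\lambda^q$ are rational for every multiplier $q$. Phase $k$ consists of steps $j=1,\dots,N_k$. At step $j$, the \emph{control state} is $(N_k\bmod p,\ j\bmod p^2)$. Writing $q=q_k$, three registers hold
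\[
(s_1,s_2,s_3)=\big(\nu^{N_k-j},\ \nu^{q(j-1)},\ \lambda^{4q(j-1)}\big)\in[0,1]^3 .
\]
The test bit $b=(2s_1-1)^+$ equals $1$ at the last step of a phase and $0$ at every other step. The next register values are
\[
(s_1/\nu,\ \nu^qs_2,\ \lambda^{4q}s_3)\ \text{ if }b=0,\qquad(\nu^{q-1}s_2,\ 1,\ 1)\ \text{ if }b=1 .
\]
The next control state is a computable function of the control state and $b$. Indeed, when $b=1$ we have $N_{k+1}=qj$, and $j\bmod p^2$ determines $qj\bmod p$ because $pq$ is an integer.

\paragraph{The network}
Let $e$ be the indicator vector of the control state. Let $v\in[0,1]^6$ list the three registers and their complements $1-s_l$. Put $b_1=b$ and $b_0=1-b$. One step is computed by a cycle of four layers:
\[
(1,e,v)\ \longrightarrow\ (1,e,v,b)\ \longrightarrow\ (1,F)\ \longrightarrow\ (1,F,F')\ \longrightarrow\ (1,e^{\rm next},v^{\rm next}).
\]
Number them $0,1,2,3$. For each control state $\sigma$, each $\epsilon\in\{0,1\}$, and each $l$, the vector $F$ has the coordinates
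\[
(e_\sigma+b_\epsilon-1)^+=e_\sigma b_\epsilon
\qquad\text{and}\qquad
(v_l+e_\sigma+b_\epsilon-2)^+=e_\sigma b_\epsilon v_l .
\]
We set $F'=(F-1)^+$ coordinatewise, which is zero along the simulation. For each $(\sigma,\epsilon)$, the next values of $e$ and $v$ are affine in $v$. So they are a linear function of $F$. The last arrow applies this linear function to $F-F'$.

The first coordinate of each layer is its \emph{clock}, and it is copied from the previous clock. Read every additive constant in these formulas as a multiple of the previous clock. Then each layer is the positive part of a linear function of the previous one. Let $m$ be the total number of coordinates in the four layers, and let $V$ be the resulting $m\times m$ matrix. Its entries are bounded independently of $\lambda$.

Set $W=\lambda V$. Let $z_0$ be $\lambda$ times the initial vector of layer $0$, with zeros in the other layers. A small enough $\lambda$ gives (a). The iterate $z^{(t)}$ of $z_0$ is $\lambda^{t+1}$ times the current layer. The coordinates of the four layers sum to $5$, $5+b$, $5$, and $5$.

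\paragraph{Proof of (b)}
Give every coordinate weight $1$, with two exceptions. In layer $2$, the coordinate $e_\sigma b_1s_3$ has weight $1-\lambda^{4q-1}$, where $q$ is the multiplier at $\sigma$. This is at least $1/2$ because $q\ge1$. In layer $0$, the coordinate $e_\sigma$ has weight $1/2$ if $\sigma$ corresponds to the halting instruction.

Number all steps consecutively from $0$, so that phase $k$ ends at step $T_k=N_0+\dots+N_k-1$. With unit weights, the total would be
\[
\frac{5\lambda}{1-\lambda}+\sum_{k\ge0}\lambda^{4T_k+2}.
\]
At the end of phase $k$, the first exception subtracts
\[
\lambda^{4T_k+3}\cdot\lambda^{4q_k(N_k-1)}\cdot\lambda^{4q_k-1}=\lambda^{4T_{k+1}+2}.
\]
This cancels every term of the series except the first. The second exception subtracts a positive amount if the machine halts, and nothing otherwise. So (b) holds with
\[
\Gamma=\frac{5\lambda}{1-\lambda}+\lambda^{4N_0-2}.
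\]

\paragraph{Proof of (c)}
The entries of $W$ in the clock columns are nonnegative. So all clocks vanish in $(-W_j)^+$ and in its iterates. With a zero clock, the passage from layer $2$ to layer $3$ gives $F'=F$, and the following layer is zero. Whatever starts in any layer therefore vanishes within five iterations. Thus $\phi(-W_j)$ is a sum of finitely many computable rational terms. \qed

\subsection{Proof of Corollary~\ref{cor:strings}}

Let $\Xi_K$ be the polytope of distributions of $(\theta,r_1,\dots,r_K)$ that satisfy two conditions. First, $(r_1,\dots,r_K)$ has the law of $K$ consecutive stationary types. Second, if $\theta'$ is drawn from $P(\theta,\cdot)$, then $(\theta',r_2,\dots,r_K)$ has the law of $(\theta,r_1,\dots,r_{K-1})$. Say that $x$ \emph{passes test $K$} if the expected gain $\E[u(x(r_K),\theta)-u(x(r_K),r_K)]$ is nonpositive on $\Xi_K$. For rational data, this is decided by a linear program.

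Suppose that $x$ is not implementable. Then $\Phi^k(0)<0$ for some $k$ in Appendix~\ref{sec:proof_char}, which can be verified by a finite computation. Moreover, $x$ fails every test. To see this, start the profitable undetectable strategy constructed there at a date after $K$. At each date, take the law of the current type and the last $K$ reports, and subtract its truthful counterpart $\xi^*\in\Xi_K$. These differences are summable, because the probability of a lie decays geometrically. Their sum $\xi'$ satisfies the homogeneous versions of both conditions, is nonnegative where $\theta\ne r_K$, and has positive gain. Since $\xi^*$ is positive where $\theta=r_K$, the distribution $\xi^*+\kappa\xi'$ lies in $\Xi_K$ for small $\kappa>0$, and it has positive gain.

If every implementable rational instance passed some test, we could decide implementability. We would search in parallel for a $K$ whose test is passed and a $k$ with $\Phi^k(0)<0$. By Theorem~\ref{thm:undecidable}, some implementable instance therefore fails every test.

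Fix such an instance and any $K$. Take an element of $\Xi_K$ with positive gain. Mix it with a small amount of the element under which $\theta$ is stationary and independent of the reports. This gives $\xi\in\Xi_K$ with full support and positive gain. Let the agent draw each report from $\xi$, conditional on his current type and his previous $K-1$ reports, with the first $K-1$ reports arbitrary. The current type and the last $K$ reports then form an irreducible Markov chain with invariant distribution $\xi$. The ergodic theorem gives the result. \qed

\end{document}
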